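\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ess}{{\mathcal{E}ss}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\CK}{{C\!K}}
\newcommand{\scA}{{\mathscr A}}
\newcommand{\scI}{{\mathscr I}}
\newcommand{\scO}{{\mathscr O}}
\newcommand{\scS}{{\mathscr S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title[Vexillary degeneracy loci classes without desingularization]{Vexillary degeneracy loci classes in K-theory without desingularization}
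\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the determinant formulas of Hudson--Matsumura for the classes of vexillary degeneracy loci in connective $K$-theory. The loci and the determinants satisfy the same three-term recurrence. For the loci it comes from a Schur complement, and for the determinants from linearity in one row. The proof uses no desingularization, Gysin formula or divided differences, and assumes nothing about the singularities of Schubert varieties.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a nonsingular variety carrying two flags of vector bundles, indexed by rank and joined by a map:
\[
E_1\subset\dots\subset E_{n-1}\stackrel{\varphi}{\longrightarrow}H_{n-1}\twoheadrightarrow\cdots\twoheadrightarrow H_1 .
\]
Write $\varphi_{p,q}:E_q\to H_p$ for the composite. Each permutation $w\in S_n$ determines a closed subscheme
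\[
X_w:=\{\rk\varphi_{p,q}\le r_w(p,q)\ \text{ for all }p,q\}\subset X,
\]
where $r_w(p,q)$ counts the $i\le p$ with $w(i)\le q$. When $w$ is \emph{vexillary}, that is, $2143$-avoiding, Hudson and Matsumura \cite[Theorem 4.1]{HM} expressed the class of $X_w$ in connective $K$-theory by two determinants in Segre classes. Anderson \cite{Anderson} independently found an equivalent formula in Chern classes. These results extend the Grassmannian case treated in \cite{HIMN} and the cohomological formulas of Kempf--Laksov \cite{KL} and Fulton \cite{Fulton}. The purpose of this article is to give a simpler proof of the Hudson--Matsumura theorem, for both determinants and every flagging set (Theorem \ref{thmMain}).

The proofs in \cite{HM} and \cite{Anderson} resolve $X_w$ inside a tower of projective bundles. They identify $[X_w]$ with the pushforward of the resolution by the theorem that Schubert varieties have rational singularities. They then compute this pushforward from a $K$-theoretic Gysin formula, a calculus of multivariable Laurent series or raising operators, and the Vandermonde identity. Matsumura--Sugimoto \cite{MS}, following Wachs \cite{Wachs}, prove the corresponding identity for Grothendieck polynomials by divided differences. To deduce the geometric statement from theirs, one needs the degeneracy locus formula for arbitrary permutations \cite{FL,Buch,Hudson}, which again rests on resolutions and on the singularities of Schubert varieties.

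Our proof needs none of these ingredients. It is an induction which moves one rank condition from position $(p,q)$ to the positions $(p,q-1)$ and $(p-1,q-1)$. This replaces a locus $Z$ by two loci $Y$ and $W$, with $Z$ and $W$ of codimension one in $Y$. Multiplication by a Schur complement identifies the ideals of $W$ and $Z$ in $Y$ up to a line bundle $L$, and hence
\[
[Z]=c_1(L)\,[Y]+(1+\beta c_1(L))\,[W].
\]
The three corresponding determinants differ in a single row, and there the same relation amounts to $t-y=(x-y)+(t-x)$. The induction also supplies the codimension and the Cohen--Macaulay property of the loci. Apart from definitions and textbook facts on depth, we quote only the foundations of connective $K$-theory and Fulton's elementary lemma on essential sets.

The geometric step has a history. The triple $(Z,Y,W)$ is the one in the geometric vertex decomposition of Knutson--Miller--Yong \cite{KMY}, and the recurrence is a case of Lascoux's transition formula \cite{Lascoux}. Over a point, the isomorphism of ideals is Gorla's biliaison of ladder determinantal varieties \cite{Gorla}, which follows Hartshorne \cite{Hartshorne}. Gorla--Migliore--Nagel \cite{GMN} used it to prove the Cohen--Macaulay property inductively, and Klein--Rajchgot \cite{KR} related it to vertex decomposition. We prove what we need of this directly. Our contribution is to carry out the biliaison for vector bundles and to match it with a relation in one row of the determinant. To our knowledge the formulas have not been derived in this way before.

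Section \ref{SecCK} collects the required facts on connective $K$-theory and Segre classes. Section \ref{SecVex} reads off the shape of $w$ from a flagging set. Section \ref{SecMain} contains the statement and the proof of the main theorem, and Section \ref{SecGro} records its consequence for Grothendieck polynomials. We do not treat the companion formula in algebraic cobordism \cite[Theorem 6.1]{HM}, which computes the class of a chosen resolution.

Throughout, schemes are quasi-projective over an algebraically closed field of characteristic zero. The condition $\rk\le r$ is imposed scheme-theoretically, by the vanishing of the minors of size $r+1$, and it defines the empty scheme if $r<0$. Such a bound passes to submatrices, and by Laplace expansion it grows by at most one when a row or a column is added. The empty scheme counts as Cohen--Macaulay of every pure dimension, with class $0$.

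\section{Connective $K$-theory and Segre classes}\label{SecCK}

Connective $K$-theory $\CK_*$ is an oriented Borel--Moore homology theory \cite{LM} with coefficient ring $\ZZ[\beta]$. On a nonsingular variety $X$ we grade it by codimension, and it is a ring $\CK^*(X)$ which vanishes in degrees above $\dim X$. As in \cite{HM}, the element $\beta$ has degree $-1$ and its sign is fixed by
\[
c_1(L_1\otimes L_2)=c_1(L_1)+c_1(L_2)+\beta c_1(L_1)c_1(L_2).
\]
We use two foundational results of Dai--Levine \cite{DL}.
\begin{enumerate}[(A)]
\item The group $\CK_m(Y)$ is the image of $K_0(\mathcal M_m)\to K_0(\mathcal M_{m+1})$, where $\mathcal M_m$ is the category of coherent sheaves on $Y$ supported in dimension at most $m$. The resulting map to the Grothendieck group $G_0(Y)$ of coherent sheaves commutes with pushforward, and it sends $\beta$ to $-1$ and $c_1(L)$ to $1-[L^\vee]$. In particular, this map is injective on $\CK_m(Y)$ for $m\ge\dim Y-1$.
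\item If $Y$ has pure dimension $m$, its fundamental class $[Y]\in\CK_m(Y)$ is the class of $\scO_Y$. Fundamental classes are preserved by l.c.i.\ pullback.
\end{enumerate}

\begin{lem}\label{lemDiv}
Let $Y$ be a closed subscheme of pure dimension $e$ of a nonsingular variety $M$. Let $Z,W\subset Y$ be closed subschemes of pure dimension $e-1$, with ideal sheaves $\scI_Z,\scI_W\subset\scO_Y$. If $\scI_Z\cong\scI_W\otimes L^\vee$ for a line bundle $L$ on $M$, then
\[
[Z]=c_1(L)\,[Y]+(1+\beta c_1(L))\,[W]\quad\text{in }\CK^*(M).
\]
\end{lem}
\begin{proof}
Both sides are pushed forward from $\CK_{e-1}(Y)$, so by (A) we may compare them in $G_0(Y)$. There $[\scO_Y]-[\scO_Z]=[L^\vee]([\scO_Y]-[\scO_W])$, which is the required identity.
\end{proof}

\begin{lem}\label{lemPull}
Let $\varphi$ be a section of a vector bundle $M\to X$, and let $Z\subset M$ be a Cohen--Macaulay closed subscheme of pure codimension $c$. If $\varphi^{-1}(Z)$ has codimension $c$ in $X$, then $\varphi^*[Z]=[\varphi^{-1}(Z)]$.
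\end{lem}
\begin{proof}
Let $N$ be the rank of $M$. The $N$ local equations of $\varphi(X)$ in $M$ lower the dimension of $Z$ by $N$, so they form a regular sequence on $Z$. Thus $\varphi$ is Tor-independent of $Z\to M$, and $\varphi^{-1}(Z)\to Z$ is a regular embedding. Base change and (B) give the claim.
\end{proof}

For a virtual bundle $V$ on $X$, let $c(V;u)=\sum_m c_m(V)u^m$ be its Chern polynomial.

\begin{defn}[\cite{HIMN,HM}]
The \emph{Segre classes} of $V$ are the coefficients of
\begin{equation}\label{eqSegre}
\scS(V;u)=\sum_{m\in\ZZ}\scS_m(V)u^m:=\frac{1}{1+\beta u^{-1}}\cdot\frac{c(V;\beta)}{c(V;-u)},
\end{equation}
where the first factor is expanded in powers of $u^{-1}$.
\end{defn}

The second factor is a polynomial $g(u)=\sum_l g_lu^l$ with $g(-\beta)=1$. Hence $\scS_m(V)=0$ for large $m$, and
\begin{equation}\label{eqNeg}
\scS_m(V)=\sum_{l\ge0}g_l(-\beta)^{l-m}=(-\beta)^{-m}\qquad(m\le0).
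\end{equation}

\section{Vexillary permutations}\label{SecVex}

The \emph{diagram} $D(w)$ of $w\in S_n$ consists of the $\ell(w)$ boxes $(p,q)$ with $w(p)>q$ and $w^{-1}(q)>p$. The \emph{essential set} $\Ess(w)$ consists of those $(p,q)\in D(w)$ for which neither $(p+1,q)$ nor $(p,q+1)$ lies in $D(w)$. The rank conditions indexed by $\Ess(w)$ already define the scheme $X_w$ \cite[Lemma 3.10 and Proposition 4.2]{Fulton}.

For $0\le p,q\le n$ put
\[
\theta(p,q):=\bigl(p-r_w(p,q),\ q-r_w(p,q)\bigr).
\]
When $w$ is vexillary, its \emph{shape} $\lambda(w)$ is the partition onto whose Young diagram $\theta$ maps $D(w)$ bijectively (see \cite{KMY}). In particular $|\lambda(w)|=\ell(w)$.

\begin{defn}[\cite{HM}]
A \emph{flagging set} of a vexillary $w\in S_n$ is a set of boxes $(p_1,q_1),\dots,(p_d,q_d)$ in $\{1,\dots,n\}^2$ which contains $\Ess(w)$ and satisfies
\[
p_1\le\dots\le p_d,\qquad q_1\ge\dots\ge q_d,\qquad r_w(p_i,q_i)=p_i-i\quad(1\le i\le d).
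\]
\end{defn}

The next fact is known (see \cite{AF,HM}). We include a short proof.

\begin{lem}\label{lemShape}
For any flagging set, $\lambda(w)$ is the sequence $(q_i-p_i+i)_{1\le i\le d}$, up to trailing zeros.
\end{lem}
\begin{proof}
Put $\mu_i=q_i-p_i+i$, so that $\theta(p_i,q_i)=(i,\mu_i)$. This shows that $\mu_i\ge0$ and that the boxes $(p_i,q_i)$ are distinct. Therefore
\[
\mu_i-\mu_{i+1}=(q_i-q_{i+1})+(p_{i+1}-p_i)-1\ge0,
\]
and $\mu$ is a partition. From any box of $D(w)$ one can walk south and east within $D(w)$ to an essential box, and $r_w$ is constant along the way. The image of the starting box thus lies weakly northwest of some $(i,\mu_i)$, so $\lambda(w)\subset\mu$.

Conversely, $r_w(p,q)\ge r_w(p-1,q-1)$, with equality exactly when $(p,q)\in D(w)$. Walk down the diagonal from the border $pq=0$ to $(p_i,q_i)$. The image under $\theta$ starts on the border and stays on this diagonal. It advances by at most one box at each step, and it advances only when we step onto a box of $D(w)$. If $\mu_i>0$, the first box with image $(i,\mu_i)$ therefore belongs to $D(w)$. Hence $\mu\subset\lambda(w)$.
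\end{proof}

\section{Determinant formulas for $X_w$}\label{SecMain}

Let $E_\bullet$, $H_\bullet$ and $\varphi$ be as in the introduction, with $E_0=H_0=0$. A flagging set always has $q_i<n$, but $p_i=n$ can occur. To allow for this we put $H_n=H_{n-1}\oplus\scO_X$ and regard $\varphi$ as a map to $H_n$. (If $p_i=n$, then $q_i-p_i+i=0$, so the choice of $H_n$ is immaterial by Lemma \ref{lemDet}(c) below.)

\begin{thm}[Hudson--Matsumura]\label{thmMain}
Let $w\in S_n$ be vexillary, and assume that $X_w$ has codimension $\ell(w)$ in $X$. Let $\{(p_i,q_i)\}_{1\le i\le d}$ be any flagging set of $w$. Write $\lambda(w)=(\lambda_1,\dots,\lambda_d)$ and $\scA^{[i]}_m:=\scS_m(H_{p_i}-E_{q_i})$. Then in $\CK^*(X)$
\begin{align}
[X_w]&=\det\left(\sum_{s\ge0}\binom{i-d}{s}\beta^s\scA^{[i]}_{\lambda_i+j-i+s}\right)_{1\le i,j\le d}\label{eqMain1}\\
&=\det\left(\sum_{s\ge0}\binom{i-j}{s}\beta^s\scA^{[i]}_{\lambda_i+j-i+s}\right)_{1\le i,j\le d}.\label{eqMain2}
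\end{align}
\end{thm}

\subsection{The universal loci}\label{SubUniv}

Call a sequence $\bff=((p_1,q_1),\dots,(p_d,q_d))$ \emph{admissible} if
\[
0\le p_1\le\dots\le p_d\le n,\qquad n>q_1\ge\dots\ge q_d\ge0,
\]
and the numbers $\lambda_i:=q_i-p_i+i$ satisfy $\lambda_1\ge\dots\ge\lambda_d\ge0$. Let $\Delta_\bff$ be the determinant \eqref{eqMain2} formed from these data.

Let $M\to X$ be the total space of $\Hom(E_{n-1},H_n)$. Pullbacks from $X$ to $M$ are left implicit. The tautological map on $M$ induces maps $\Phi_{p,q}:E_q\to H_p$, and we set
\[
Z_\bff:=\{\rk\Phi_{p_i,q_i}\le p_i-i\ \text{ for }1\le i\le d\}\subset M.
\]

\begin{prop}\label{propMain}
For every admissible $\bff$, the scheme $Z_\bff$ is Cohen--Macaulay of pure codimension $|\lambda|$, and $[Z_\bff]=\Delta_\bff$ in $\CK^*(M)$.
\end{prop}

We prove this by induction, using the following move. Call an admissible $\bff$ \emph{movable} if $d$, $p_1$ and $\lambda_d$ are all positive. In that case let $k$ be the largest index with $q_k=q_1$, and put
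\begin{gather*}
(p,q):=(p_k,q_k),\qquad r:=p-k,\\
L:=\ker(H_p\to H_{p-1})\otimes(E_q/E_{q-1})^\vee,\qquad z:=c_1(L).
\end{gather*}
Since $q_1=\dots=q_k$ and $\lambda$ is a partition, we have $1\le p_1<\dots<p_k$. Hence $r\ge0$, $q=\lambda_k+r\ge1$, and
\begin{equation}\label{eqCorner}
p_i<p\ \text{ for }i<k,\qquad q_i<q\ \text{ for }i>k.
\end{equation}
Define two new sequences by replacing the $k$-th term of $\bff$:
\[
\bff':\ (p,q)\mapsto(p,q-1),\qquad\qquad\bff'':\ (p,q)\mapsto(p-1,q-1).
\]
By \eqref{eqCorner}, both replacements keep the $p_i$ and the $q_i$ monotone. The second does not change $\lambda$, so $\bff''$ is admissible. The first lowers $\lambda_k$ by one, so $\bff'$ is admissible unless $k<d$ and $\lambda_{k+1}=\lambda_k$. In this exceptional case \eqref{eqCorner} forces
\begin{equation}\label{eqExc}
(p_{k+1},q_{k+1})=(p,q-1).
\end{equation}

\subsection{Recurrence for the determinants}

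\begin{lem}\label{lemDet}
Let $\bff$ be admissible, with $d\ge1$.
\begin{enumerate}[(a)]
\item The determinants \eqref{eqMain1} and \eqref{eqMain2} are equal.
\item If $p_1=0$, then $\Delta_\bff=0$.
\item If $\lambda_d=0$, then deleting the last term of $\bff$ does not change $\Delta_\bff$.
\item Let $\bff$ be movable. If $\bff'$ is admissible, then $\Delta_\bff=z\,\Delta_{\bff'}+(1+\beta z)\,\Delta_{\bff''}$. Otherwise $\Delta_\bff=\Delta_{\bff''}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $S_{a,b}:=t^{b-a}\scS(H_a-E_b;t^{-1})\in\CK^*(X)((t))$, and let $\Res$ denote the coefficient of $t^{-1}$. The $(i,j)$ entries of \eqref{eqMain1} and \eqref{eqMain2} are respectively
\[
\Res\bigl(t^{j-1}(1+\beta t)^{i-d}S_{p_i,q_i}\bigr)\qquad\text{and}\qquad\Res\bigl(t^{j-1}(1+\beta t)^{i-j}S_{p_i,q_i}\bigr).
\]

(a) The polynomial $t^{j-1}(1+\beta t)^{d-j}$ is $t^{j-1}$ plus a combination of $t^j,\dots,t^{d-1}$. So the two matrices differ by unitriangular column operations.

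(b) The series $S_{0,q_1}$ has no negative powers of $t$, so the first row vanishes.

(c) By \eqref{eqNeg}, the $(d,j)$ entry of \eqref{eqMain2} is $\sum_s\binom{d-j}{s}\beta^s(-\beta)^{d-j-s}$. So the last row is $(0,\dots,0,1)$.

(d) Let $x=c_1(\ker(H_p\to H_{p-1}))$ and $y=c_1(E_q/E_{q-1})$. The formal group law and the Whitney formula give
\begin{gather*}
z=\frac{x-y}{1+\beta y},\qquad 1+\beta z=\frac{1+\beta x}{1+\beta y},\\
S_{p,q}=\frac{t-y}{1+\beta y}\,S_{p,q-1},\qquad S_{p-1,q-1}=\frac{t-x}{1+\beta x}\,S_{p,q-1}.
\end{gather*}
It follows that
\begin{align}
S_{p,q}&=z\,S_{p,q-1}+(1+\beta z)\,S_{p-1,q-1}\label{eqRow1}\\
&=S_{p-1,q-1}+\frac{z}{1+\beta x}\,(1+\beta t)\,S_{p,q-1}.\label{eqRow2}
\end{align}
The matrices \eqref{eqMain2} of $\bff$, $\bff'$ and $\bff''$ agree outside row $k$, so \eqref{eqRow1} proves the first assertion. In the exceptional case, \eqref{eqExc} and \eqref{eqRow2} show that the $k$-th rows for $\bff$ and $\bff''$ differ by a multiple of row $k+1$.
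\end{proof}

The last row operation is of the kind used to inflate triples in \cite{AF,Anderson}.

\subsection{Recurrence for the loci}

Part (b) of the next lemma is a version for vector bundles of the biliaison in \cite{Gorla,GMN}.

\begin{lem}\label{lemLoci}
Let $\bff$ be movable, and put $Z=Z_\bff$ and $W=Z_{\bff''}$.
\begin{enumerate}[(a)]
\item If $\bff'$ is not admissible, then $Z=W$.
\item If $\bff'$ is admissible, put $Y=Z_{\bff'}$. Suppose that $Y$ and $W$ are Cohen--Macaulay of pure dimensions $e$ and $e-1$. Then $Z$ and $W$ are subschemes of $Y$, their ideals in $\scO_Y$ satisfy $\scI_Z\cong\scI_W\otimes L^\vee$, and $Z$ is Cohen--Macaulay of pure dimension $e-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The schemes $Z$, $Y$ and $W$ differ only in their $k$-th conditions, which are respectively
\[
\rk\Phi_{p,q}\le r,\qquad\rk\Phi_{p,q-1}\le r,\qquad\rk\Phi_{p-1,q-1}\le r-1.
\]

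(a) By \eqref{eqExc}, the $(k+1)$-st condition of both $Z$ and $W$ is $\rk\Phi_{p,q-1}\le r-1$. It implies the $k$-th condition of each.

(b) The first and the third condition each imply the second, so $Z,W\subset Y$. From now on we work on $Y$, where
\begin{equation}\label{eqSides}
\rk\Phi_{p,q-1}\le r\qquad\text{and}\qquad\rk\Phi_{p-1,q}\le r.
\end{equation}
For $k=1$ the second bound holds because $r=p-1$. For $k>1$ it follows from $\rk\Phi_{p_{k-1},q}\le p_{k-1}-k+1$ by adding $p-1-p_{k-1}$ rows.

Over an open subset of $X$ on which the flags are trivialized, write
\[
\Phi_{p,q}=\begin{pmatrix}A&B\\ C&\xi\end{pmatrix},\qquad A=\Phi_{p-1,q-1},
\]
with $B$ a column and $C$ a row. The ideal $\scI_W$ is generated by the $r\times r$ minors $a_{IJ}$ of $A$, the empty minor being $1$. By \eqref{eqSides}, the ideal $\scI_Z$ is generated by the minors $a^+_{IJ}$ obtained by bordering these with the last row and column. Globally, the $a_{IJ}$ are the components of the section $a=\wedge^r\Phi_{p-1,q-1}$ of
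\[
V:=\Hom(\wedge^rE_{q-1},\wedge^rH_{p-1}).
\]
The $a^+_{IJ}$ are the components of $a^+=\wedge^{r+1}\Phi_{p,q}$, which by \eqref{eqSides} is a section of
\[
\Hom\bigl(\wedge^{r+1}E_q/{\wedge^{r+1}}E_{q-1},\ \ker(\wedge^{r+1}H_p\to\wedge^{r+1}H_{p-1})\bigr)=V\otimes L.
\]

We claim that on $U:=Y\setminus W$ we have $a^+=a\otimes\sigma$ for a section $\sigma$ of $L|_U$. As $a$ vanishes nowhere on $U$, such a $\sigma$ is unique, so it suffices to find it locally. Near a point of $U$ some $a_{IJ}$ is a unit, while $\rk A\le r$. Row and column operations which leave out the last row and the last column, respectively, therefore bring $A$ to the form $\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$. Then \eqref{eqSides} forces $B_m=C_m=0$ for $m>r$. Both $a_{IJ}$ and $a^+_{IJ}$ now vanish unless $I=J=\{1,\dots,r\}$. The claim thus holds with the Schur complement
\[
\sigma=\xi-\sum_{m=1}^rC_mB_m .
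\]

Return to the original coordinates. By \eqref{eqCorner}, the coordinate $\xi$ occurs in no equation of $Y$ or of $W$. So, locally over $X$, we have $U=U_0\times\mathbb A^1$ with $\xi$ the coordinate on $\mathbb A^1$. Where $a_{IJ}$ is a unit, $\sigma=a^+_{IJ}/a_{IJ}$ is $\xi$ plus a function on $U_0$. Hence $\sigma$ is a nonzerodivisor.

Let $\iota:U\to Y$ be the inclusion. Since $Y$ has no embedded points and $W$ contains no component of $Y$, we have $\scO_Y\subset\iota_*\scO_U$. Multiplication by $\sigma$ is an injective $\scO_Y$-linear map $\iota_*(L^\vee|_U)\to\iota_*\scO_U$. It takes the local generators $a_{IJ}$ of $\scI_W\otimes L^\vee$ to the local generators $a^+_{IJ}$ of $\scI_Z$. This proves $\scI_W\otimes L^\vee\cong\scI_Z$.

Finally, $Z\subset W\cup\{\sigma=0\}$ has dimension at most $e-1$. At a closed point of $Z$, apply the depth lemma \cite[Proposition 1.2.9]{BH} to
\[
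0\to\scI_W\to\scO_Y\to\scO_W\to0,\qquad 0\to\scI_W\otimes L^\vee\to\scO_Y\to\scO_Z\to0.
\]
The first sequence gives $\depth\scI_W\ge e$, and the second then gives $\depth\scO_Z\ge e-1$. So $Z$ is Cohen--Macaulay of pure dimension $e-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

We first prove Proposition \ref{propMain}, by induction on $d+q_1+\dots+q_d$. If $d=0$, then $Z_\bff=M$ and $\Delta_\bff=1$. If $p_1=0$, then $Z_\bff$ is empty and $\Delta_\bff=0$ by Lemma \ref{lemDet}(b). If $\lambda_d=0$, the last rank condition reads $\rk\Phi_{p_d,q_d}\le q_d$ and is vacuous, so we delete it and use Lemma \ref{lemDet}(c).

In the remaining case $\bff$ is movable. If $\bff'$ is not admissible, then $Z_\bff=Z_{\bff''}$ and $\Delta_\bff=\Delta_{\bff''}$, and the induction hypothesis applies to $\bff''$. If $\bff'$ is admissible, the induction hypothesis applies to both $\bff'$ and $\bff''$, with codimensions $|\lambda|-1$ and $|\lambda|$. By Lemma \ref{lemLoci}(b), the scheme $Z_\bff$ is then Cohen--Macaulay of pure codimension $|\lambda|$, and Lemmas \ref{lemDiv} and \ref{lemDet}(d) give
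\[
[Z_\bff]=z\,[Z_{\bff'}]+(1+\beta z)\,[Z_{\bff''}]=z\,\Delta_{\bff'}+(1+\beta z)\,\Delta_{\bff''}=\Delta_\bff .
\]
This proves the proposition.

Now let $\bff$ be a flagging set of $w$. By Lemma \ref{lemShape} it is admissible with $\lambda=\lambda(w)$, so $Z_\bff$ has codimension $\ell(w)$. View $\varphi$ as a section of $M\to X$. Since $\bff$ contains $\Ess(w)$ and $r_w(p_i,q_i)=p_i-i$, we have $X_w=\varphi^{-1}(Z_\bff)$. Lemma \ref{lemPull} yields $[X_w]=\varphi^*[Z_\bff]=\Delta_\bff$. This is \eqref{eqMain2}, and Lemma \ref{lemDet}(a) gives \eqref{eqMain1}.\qed

\begin{rem}
The only hypothesis on $\varphi$ is the codimension of $X_w$. The proof never uses that any of the loci, universal or not, is reduced, irreducible or normal.
\end{rem}

\section{Vexillary double Grothendieck polynomials}\label{SecGro}

Let $G_w(x|b)\in\ZZ[\beta][x,b]$ be the double Grothendieck polynomial of $w$. If $X_w$ has codimension $\ell(w)$, then $[X_w]=G_w(x|b)$ under the substitution $x_i=c_1(\ker(H_i\to H_{i-1}))$ and $b_j=c_1((E_j/E_{j-1})^\vee)$; see \cite{FL,Buch} for $K$-theory and \cite{Hudson} for $\CK^*$. This result played no part above. As in \cite[Section 5]{HM}, it converts Theorem \ref{thmMain} into an algebraic identity. Define $G^{[p,q]}_m$ by
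\[
\sum_{m\in\ZZ}G^{[p,q]}_mu^m=\frac{1}{1+\beta u^{-1}}\prod_{i=1}^p\frac{1+\beta x_i}{1-x_iu}\prod_{j=1}^q\bigl(1+(u+\beta)b_j\bigr).
\]

\begin{cor}[\cite{HM}]
For a vexillary $w$ and any flagging set, $G_w(x|b)$ equals each of the determinants \eqref{eqMain1} and \eqref{eqMain2} with $\scA^{[i]}_m$ replaced by $G^{[p_i,q_i]}_m$.
\end{cor}
\begin{proof}
On $(\PP^N)^{2n-1}$, let $H_p$ be the sum of the bundles $\scO(1)$ from the factors $1,\dots,p$, and let $E_q$ be the sum of the bundles $\scO(-1)$ from the factors $n+1,\dots,n+q$. Take $X$ to be the total space of $\Hom(E_{n-1},H_{n-1})$, with its tautological map. Then $X_w$ has codimension $\ell(w)$ by Proposition \ref{propMain}, and
\[
\CK^*(X)=\ZZ[\beta][x,b]/(x_i^{N+1},b_j^{N+1}).
\]
In this ring $\scS_m(H_p-E_q)=G^{[p,q]}_m$ by \eqref{eqSegre}. Apply Theorem \ref{thmMain} and let $N$ tend to infinity.
\end{proof}

\end{document}
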